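\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem*{lemma}{Division Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}

\newcommand{\K}{\mathbb K}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\Lift}{\operatorname{Lift}}

\title[Generators of liftable vector fields]
{A short proof of the generator theorem for liftable vector fields over corank one multigerms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nishimura, Oset Sinha, Ruas and Wik Atique expressed the minimal number of generators of the module of vector fields liftable over a corank one multigerm through higher Kodaira--Spencer--Mather maps, provided one of these maps is bijective. We give a short, self-contained proof, consisting of an elementary division lemma and an induction on the target coordinates. The argument also gives, for every finitely determined multigerm of corank at most one, an explicit order of jets that detects generating sets.
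\end{abstract}

\maketitle

\section{Introduction}

Let $\K=\mathbb R$ or $\mathbb C$. All germs are analytic. Let $f\colon(\K^n,S)\to(\K^p,0)$ be a multigerm, with $S$ finite and $n\le p$. Write $R=\K\{X_1,\dots,X_p\}$, let $\m$ be its maximal ideal, and let $\Theta=R^p$ be the module of vector fields on $(\K^p,0)$. Let $\theta(f)$ be the module of vector fields along $f$, and let $T\subset\theta(f)$ consist of the fields $df\circ\xi$ with $\xi$ a vector field on $(\K^n,S)$. Both are $R$-modules via $f$. Put
\[
M=\theta(f)/T,\qquad \omega\colon\Theta\to M,\quad \omega(\eta)=[\eta\circ f],\qquad L=\Lift(f)=\ker\omega .
\]
The elements of $L$ are the vector fields \emph{liftable} over $f$.

The germ $f$ has \emph{corank at most one} if $df$ has rank at least $n-1$ at each point of $S$. It is \emph{finitely determined} if $\omega(\Theta)$ contains the classes of all fields vanishing to some fixed order on $S$. In that case $M/\omega(\Theta)$ is finite-dimensional, so $M$ is a finitely generated $R$-module, and $\m^iM\subset\omega(\Theta)$ for some $i$.

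For $k\ge0$, the map $\omega$ induces
\[
\omega_k\colon\ \frac{\m^k\Theta}{\m^{k+1}\Theta}\longrightarrow
\frac{\m^kM}{\m^{k+1}M}\cong
\frac{\m^k\theta(f)}{\bigl(T\cap\m^k\theta(f)\bigr)+\m^{k+1}\theta(f)} .
\]
This is the higher reduced Kodaira--Spencer--Mather map ${}_k\overline\omega f$ of \cite{NORW}. There $i_1(f)$ denotes the least $k$ for which $\omega_k$ is surjective, and $i_2(f)$ the greatest $k$ for which it is injective. The main theorem of that paper, together with its recipe for generators, is as follows.

\begin{theorem}[{\cite[Theorem 1]{NORW}}]\label{A}
Let $f$ be finitely determined and of corank at most one. Suppose that $\omega_i$ is bijective for some $i\ge0$, as it is when $i_1(f)=i_2(f)=i$. Then the minimal number of generators of $L$ is $\dim_\K\ker\omega_{i+1}$. More precisely, taking $(i+1)$-jets induces an isomorphism
\[
L/\m L\cong\ker\omega_{i+1}.
\]
\end{theorem}

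\subsection*{Previous work}
Theorem~\ref{A} goes back to Nishimura's preprint \cite{N}. Over $\mathbb C$, the number of generators was known earlier for stable corank one monogerms with $p=n$ (Arnol'd \cite{Ar}) and with $p=n+1$ (Holland and Mond \cite{HM}; explicit fields are given by Houston and Littlestone \cite{HL}).

The only proof of the general statement that I know is the one in \cite[\S4]{NORW}. It first proves an identity for $T\cap\m^{i+2}\theta(f)$ (Lemma 4.1 there), using the preparation theorem and expansions in three families of generators. It then applies the snake lemma to a diagram with two rows. Given that identity, exactness of the upper row at its middle term amounts to
\begin{equation}\label{crux}
L\cap\m^{i+2}\Theta=\m L .
\end{equation}
In the arXiv text this exactness is asserted without a separate argument. Equality \eqref{crux} is the heart of the theorem, and it does not follow from bijectivity of $\omega_i$ alone: its analogue fails for the map $R\to R/(X_1^2)$ with $i=0$.

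\subsection*{What is new}
We prove \eqref{crux} directly. Lemma 4.1 of \cite{NORW}, the diagram and the appeals to the preparation theorem all disappear. We use only the inverse function theorem, Nakayama's lemma and the fact that $R$ is Noetherian. The argument needs no hypothesis on the maps $\omega_k$, and gives the following more general statement.

\begin{theorem}\label{B}
Let $f$ be finitely determined and of corank at most one, and let $i\ge0$ satisfy $\m^iM\subset\omega(\Theta)$. Then
\[
L\cap\m^{i+2}\Theta\subset\m L .
\]
\end{theorem}

Such an $i$ exists for every finitely determined $f$. By Nakayama's lemma, it follows that a set of liftable fields generates $L$ as soon as its image generates the image of $L$ in the jet space $\Theta/\m^{i+2}\Theta$. The exponent $i+2$ cannot be lowered in general: for $f(y)=y^2$ one has $i=0$ and $L=\m\Theta$.

Sections~\ref{s:div} and~\ref{s:proofs} contain the complete proofs of both theorems. The division lemma is a form of the $d$-sequence property, and the induction is of a kind familiar from that theory (Huneke \cite{Hu}; Herzog, Simis and Vasconcelos \cite{HSV}). No result of that theory is used. Section~\ref{s:compl}, which is not needed for the proofs, recovers the numerical formula of \cite{NORW} and recalls the passage to unfoldings.

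\section{A division lemma}\label{s:div}

Let $f=(f_1,\dots,f_p)$ be finitely determined and of corank at most one. After a generic linear change of the target coordinates, $df_1,\dots,df_{n-1}$ are independent at each of the finitely many points of $S$. At each $s\in S$ we can therefore choose centred coordinates $(x,y)=(x_1,\dots,x_{n-1},y)$ in which
\[
f(x,y)=(x,g(x,y)),\qquad g=(f_n,\dots,f_p).
\]
We have $M=\bigoplus_{s\in S}M_s$. Using the columns $\partial f/\partial x_j$ to eliminate the first $n-1$ components gives
\[
M_s=\cO^q/\cO v,\qquad\text{where }\ \cO=\K\{x,y\},\quad q=p-n+1,\quad v=\partial g/\partial y .
\]

If $g(0,y)$ were identically zero, then $M_s/\m M_s=\K\{y\}^q$ would be infinite-dimensional, although $M$ is finitely generated. So $g(0,y)$ has a finite order $\delta=\delta_s\ge1$. After a generic linear change of $X_n,\dots,X_p$, the component $f_n(0,y)$ has order exactly $\delta_s$ for every $s$. Then
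\begin{equation}\label{ideal}
\m\cO=(x_1,\dots,x_{n-1},y^\delta)=(f_1,\dots,f_n).
\end{equation}

Give each $x_j$ weight $1$ and give $y$ weight $1/\delta$. For a series or a vector of series $U$, let $\nu(U)$ be the least weight of a monomial occurring in $U$, with $\nu(0)=\infty$. Then $\nu(bU)=\nu(b)+\nu(U)$ for $b\in\cO$. Moreover,
\begin{equation}\label{weights}
\m^k\cO=\{b\in\cO:\nu(b)\ge k\}\quad(k=0,1,2,\dots),\qquad \nu(v)=1-1/\delta .
\end{equation}
The first equality follows from \eqref{ideal}. The second holds because $\nu(g)\ge1$ and the monomial $y^{\delta-1}$ occurs in $v$.

In these target coordinates put $J_a=(X_1,\dots,X_a)\subset R$, so that $J_0=0$ and $J_p=\m$.

\begin{lemma}
Let $1\le a\le p$ and $k\ge0$. If $u\in\m^{k+1}M$ and $X_au\in J_{a-1}M$, then $u\in J_{a-1}\m^kM$.
\end{lemma}

\begin{proof}
We may work in one summand $M_s$. If $a>n$, then $J_{a-1}\cO=\m\cO$ by \eqref{ideal}, and there is nothing to prove.

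Let $a\le n$, so that $J_{a-1}\cO=(x_1,\dots,x_{a-1})$. A bar will mean that these variables are set to zero. The monomial $y^{\delta-1}$ survives in $\bar v$, so $\nu(\bar v)=\nu(v)<1$. Represent $u$ by $U\in\cO^q$ with $\nu(U)\ge k+1$. The hypothesis says that
\[
\bar f_a\,\bar U=c\,\bar v
\]
for some series $c$ in the remaining variables.

We claim that $\bar f_a$ divides $c$. If $a<n$, then $\bar f_a=x_a$. Setting $x_a=0$ kills the left side but not $\bar v$, so it kills $c$. If $a=n$, then $c$ and $\bar f_n$ are series in $y$ alone, and $\nu(c)\ge\nu(\bar f_n)$ because $\nu(\bar U)\ge1>\nu(\bar v)$. This proves the claim.

Thus $\bar U=b\bar v$ with $b=c/\bar f_a$, and $\nu(bv)=\nu(b\bar v)=\nu(\bar U)\ge k+1$. The vector $U-bv$ also represents $u$. Each of its monomials has weight at least $k+1$, and each is divisible by one of $x_1,\dots,x_{a-1}$, since $\overline{U-bv}=0$. By \eqref{weights}, $U-bv\in J_{a-1}\m^k\cO^q$.
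\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $P=\omega^{-1}(\m^iM)$. Then $\m^i\Theta\subset P$, and $\omega(P)=\m^iM$ by hypothesis. We show by induction on $a$ that
\[
L\cap J_a\m P\subset\m L\qquad(0\le a\le p).
\]
The case $a=0$ is trivial, and the case $a=p$ gives the theorem.

Let $a\ge1$ and $\eta\in L\cap J_a\m P$. Write $\eta=X_a\zeta+\eta'$ with $\zeta\in\m P$ and $\eta'\in J_{a-1}\m P$. Then $\omega(\zeta)\in\m^{i+1}M$ and $X_a\omega(\zeta)=-\omega(\eta')\in J_{a-1}M$. By the lemma,
\[
\omega(\zeta)\in J_{a-1}\m^iM=\omega(J_{a-1}P).
\]
Choose $\zeta'\in J_{a-1}P$ with $\zeta-\zeta'\in L$, and write
\[
\eta=X_a(\zeta-\zeta')+(X_a\zeta'+\eta').
\]
The first term lies in $\m L$. The second therefore lies in $L\cap J_{a-1}\m P$, which is contained in $\m L$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
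Since $\omega_i$ is injective, $L\subset\m^{i+1}\Theta$. Indeed, if $\eta\in L$ had order $d\le i$, then $X_1^{i-d}\eta$ would give a nonzero element of $\ker\omega_i$. So reduction modulo $\m^{i+2}\Theta$ defines a map
\[
\pi\colon L\longrightarrow\ker\omega_{i+1},\qquad\text{with }\ \m L\subset\ker\pi=L\cap\m^{i+2}\Theta .
\]
Since $\omega_i$ is surjective, Nakayama's lemma gives $\m^iM=\omega(\m^i\Theta)$. Hence Theorem~\ref{B} applies, and $\ker\pi=\m L$.

If $\eta\in\m^{i+1}\Theta$ represents an element of $\ker\omega_{i+1}$, then $\omega(\eta)\in\m^{i+2}M=\omega(\m^{i+2}\Theta)$. So $\eta$ becomes liftable after subtracting an element of $\m^{i+2}\Theta$. Thus $\pi$ is onto, and $L/\m L\cong\ker\omega_{i+1}$.

Finally, $L$ is finitely generated because $R$ is Noetherian. By Nakayama's lemma, its minimal generating sets are exactly the lifts under $\pi$ of the bases of $\ker\omega_{i+1}$.
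\end{proof}

\section{Complements}\label{s:compl}

\subsection*{The number of generators}
The same weights give the explicit count of \cite[Propositions 5 and 6]{NORW}. Let $\delta(f)=\sum_{s\in S}\delta_s$ be the multiplicity of $f$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{A}, the minimal number of generators of $L$ is
\[
p\binom{p+i}{i+1}-(p-n)\,\delta(f)\binom{n+i}{i+1}-\bigl(\delta(f)-|S|\bigr)\binom{n+i-1}{i+1}.
\]
\end{corollary}

\begin{proof}
By \eqref{weights}, $bv\in\m^k\cO^q$ if and only if $\nu(b)>k-1$. Hence
\[
\dim M_s/\m^kM_s=q\cdot\#\{\text{monomials of weight}<k\}-\#\{\text{monomials of weight}\le k-1\}.
\]
For each $0\le j<\delta$ there are $N_k=\binom{n+k-1}{k}$ monomials of weight $k+j/\delta$. Taking differences, we get for $k\ge1$
\begin{align*}
\dim\m^kM_s/\m^{k+1}M_s&=q\delta N_k-N_k-(\delta-1)N_{k-1}\\
&=(p-n)\delta N_k+(\delta-1)(N_k-N_{k-1}).
\end{align*}
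The map $\omega_{i+1}$ is onto, since $\m^{i+1}M=\omega(\m^{i+1}\Theta)$, and its source has dimension $p\binom{p+i}{i+1}$. Put $k=i+1$, sum over $s$ and subtract.
\end{proof}

For the cross-cap $(x,y^2,xy)$, where $i=0$, this gives $9-4-1=4$.

\subsection*{Unfoldings}
To reach further germs, \cite{NORW} combines Theorem~\ref{A} with a restriction statement (Theorem 2 there), which Nu\~no-Ballesteros and Oset Sinha \cite{NO} extended to any number of parameters. Their proof is already short. We recall it for completeness and claim no novelty for it.

Let $F(z,\lambda)=(f_\lambda(z),\lambda)$, $\lambda\in\K^r$, be an unfolding of $f$ that is \emph{stable}, meaning that its map $\omega$ is onto. Use coordinates $(X,\Lambda)$ on its target, and let $G$ be the module of target fields tangent to $\{\Lambda=0\}$.

\begin{proposition}[\cite{NORW,NO}]
$\Lift(f)=\{\eta|_{\Lambda=0}:\eta\in\Lift(F)\cap G\}$.
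\end{proposition}

\begin{proof}
If $\eta\in G$ and $\eta\circ F=dF\circ\xi$, the last $r$ components show that $\xi$ is tangent to $\{\lambda=0\}$. Restricting the equation shows that $\eta|_{\Lambda=0}$ is liftable over $f$.

Conversely, let $\eta\circ f=df\circ\xi$. Extend $\eta$ and $\xi$ independently of the parameters, with last $r$ components zero. Then $\eta\circ F-dF\circ\xi$ vanishes on $\{\lambda=0\}$. By stability it equals $\sum_j\lambda_j(\eta_j\circ F+dF\circ\xi_j)$ for some fields $\eta_j,\xi_j$. The field $\eta-\sum_j\Lambda_j\eta_j$ lies in $\Lift(F)\cap G$ and restricts to $\eta$.
\end{proof}

In place of $G$, Theorem 2 of \cite{NORW} uses the fields whose $\Lambda_j$-component is divisible by $\Lambda_j$ for every $j$. These lie in $G$, and form all of $G$ when $r=1$. Both parts of that theorem follow.

\end{document}
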